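\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\newtheorem{Theorem}{Theorem}
\newtheorem*{YTheorem}{Yang's Evaluation Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{A Classification of Spectral Pictures for Rationally Multicyclic Subnormal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{y19} showed that the identity $clos(\sigma(S)\setminus\sigma_e(S))=clos(Int(\sigma(S)))$ can fail for a 2-cyclic irreducible subnormal operator $S$, and that it holds for a rationally $N$-cyclic $S$ when a certain extension $M_z|_{\cK_{N-1}}$ is pure. For every $N\ge2$ we obtain: (1) all spectral pictures of irreducible subnormal operators with at most $N$ rational, or polynomial, generators; (2) a local purity condition that is necessary and sufficient for the identity, with a version that needs no finite set of generators; (3) examples showing that $\cK_{N-1}$ cannot be replaced by $\cK_{N-2}$, even for closures of polyanalytic polynomials. The case $N=2$ of (3) answers a problem of Yang in the negative.
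\end{abstract}

\section{Introduction}

Let $S$ be a subnormal operator on a separable Hilbert space $\cH$. We realize its minimal normal extension as $M_z$, multiplication by $z$, on a space $\cK\supset\cH$ of vector-valued functions that are square integrable for a compactly supported finite measure $\mu$. The pointwise inner product is written $\langle F,G\rangle$, so that $(F,G)=\int\langle F,G\rangle\,d\mu$. See \citet[Chapter II]{conway} for this model. The operator $S$ is pure if $\cH$ contains no nonzero reducing subspace of $M_z$. Irreducible operators will act on spaces of dimension greater than one, and so are pure.

We write $\sigma(S)$, $\sigma_e(S)$ and $\sigma_{ap}(S)$ for the spectrum, the essential spectrum and the approximate point spectrum, and $\D$ for the open unit disk. For a compact set $L$, $Rat(L)$ denotes the rational functions with poles off $L$. Its closures in $C(L)$ and $L^2(\mu)$ are $R(L)$ and $R^2(L,\mu)$.

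If $L\supset\sigma(S)$, we say that $F_1,\dots,F_N$ \emph{generate $S$ over $L$} when the sums $\sum r_iF_i$, $r_i\in Rat(L)$, are dense in $\cH$. If $N$ is the least such number for $L=\sigma(S)$, then $S$ is rationally $N$-cyclic. Taking for $L$ a closed disk amounts to using polynomials, and defines $N$-cyclic operators. A point $\lambda_0$ is an analytic bounded point evaluation if, for some disk $B\subset L$ centered at $\lambda_0$,
\[
\max_i\sup_B|r_i|\le C\Big\|\sum_{i=1}^N r_iF_i\Big\|,\qquad r_i\in Rat(L).\tag{1-1}
\]
A pure $S$ has no eigenvalues. Hence $\sigma_{ap}(S)\subset\sigma_e(S)$, and $\sigma(S)\setminus\sigma_e(S)$ is an open set on which the index is negative. If $S$ also has $N$ generators, then $\dim ker(S-\lambda)^*\le N$ and $\sigma_e(S)=\sigma_{ap}(S)$.

Extending the work of \citet{thomson}, \citet{ce93} proved that a pure rationally cyclic subnormal operator satisfies
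\[
clos(\sigma(S)\setminus\sigma_e(S))=clos(Int(\sigma(S))).\tag{1-2}
\]
For pure $S$, (1-2) says that $\sigma_e(S)$ has empty interior. By \citet{ot80}, the spectrum $K$ of an irreducible subnormal operator is the closure of a nontrivial Gleason part of $R(K)$. Irreducible subnormal operators with a given spectral picture were constructed by \citet{m88} and \citet{fm03}. \citet[Theorem 1]{y19} showed that two rational generators suffice if the index is $-1$ throughout, and two polynomial generators if moreover $\C\setminus K$ is connected. Our first theorem treats all indices and all $N\ge2$.

\begin{Theorem}\label{T1}
Let $N\ge2$, let $K_e\subset K\subset L$ be compact sets, and let $d:K\setminus K_e\to\mathbb Z$. There is an irreducible subnormal operator $S$, generated over $L$ by at most $N$ vectors, with
\[
\sigma(S)=K,\qquad\sigma_e(S)=K_e,\qquad ind(S-\lambda)=-d(\lambda)\quad(\lambda\in K\setminus K_e),\tag{1-3}
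\]
if and only if the following hold.

(a) $K$ is the closure of a nontrivial Gleason part of $R(K)$.

(b) $\partial K\subset K_e$, $d$ is locally constant, and $1\le d\le N$.

(c) The set $U=\{d=N\}$ contains every open set $W\subset L$ with $\partial W\subset U$.
\end{Theorem}

When $L$ is a disk, (c) says that the components of $U$ are simply connected. The necessity of this condition goes back to \citet{h78}. The case $N=2$, $d\equiv1$ gives Yang's result with polynomial generators for every $K$. Since (c) is vacuous when $d<N$, we also get the exact number of generators that a picture requires.

\begin{Corollary}
Suppose that (a) and (b) hold with $N=\max d\ge2$. The least number of generators over $L$ among irreducible subnormal operators satisfying (1-3) is $N$ if (c) holds, and $N+1$ otherwise.
\end{Corollary}

We next ask which individual operators satisfy (1-2). Fix $\psi\in C^1(\C)$ with $Area(\sigma(S)\cap\{\db\psi=0\})=0$, for example $\psi=\bar z$, and put
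\[
\cK_n=clos(\cH+\psi\cH+\dots+\psi^n\cH).
\]
\citet[Theorem 2]{y19} proved that $\sigma(S)=clos(\sigma(S)\setminus\sigma_e(S))$ if $S$ is rationally $N$-cyclic, $N>1$, and $M_z|_{\cK_{N-1}}$ is pure. We weaken this hypothesis as follows.

\begin{Definition}
Let $B$ be an open disk. An \emph{$n$-chain over $B$} is a tuple $(G_0,\dots,G_n)$ of vectors in $\cK\ominus\cH$ with $G_i=\bar\psi^{\,i}G_0$ $\mu$-a.e.\ on $B$. We call $S$ \emph{$n$-pure on $B$} if every $F\in\cK$ that satisfies $\langle F,G_0\rangle=0$ $\mu$-a.e.\ on $B$ for all such chains vanishes $\mu$-a.e.\ on $B$. The union of the disks on which $S$ is $n$-pure is denoted by $\Omega_n$.
\end{Definition}

\begin{Theorem}\label{T2}
Let $S$ be a pure subnormal operator and $n\ge0$. Assume that either

(i) $S$ is generated over $\sigma(S)$ by at most $n+1$ vectors, or

(ii) $\dim ker(S-\lambda)^*<n$ for $\lambda$ in a dense subset of $Int(\sigma(S))$.

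\noindent Then
\[
Int(\sigma_e(S))=\C\setminus clos(\Omega_n).\tag{1-4}
\]
Thus (1-2) holds if and only if $\Omega_n$ is dense in $\C$. If $n\ge1$, then also
\[
clos(\sigma(S)\setminus\sigma_e(S))=clos(\sigma(S)\cap\Omega_n).\tag{1-5}
\]
\end{Theorem}

\begin{Corollary}\label{C2}
Suppose that $n\ge1$, that (i) or (ii) holds, and that $M_z|_{\cK_n}$ is pure. Then $\sigma(S)=clos(\sigma(S)\setminus\sigma_e(S))$, and the spaces $ker(S-\lambda)^*$, $\lambda\in\sigma(S)\setminus\sigma_e(S)$, have dense span in $\cH$.
\end{Corollary}

Under (i), the first assertion of Corollary \ref{C2} is Yang's theorem. Our last result shows that neither (i) nor (ii) can be relaxed by one. Let $P^2(\mu|1,\dots,\bar z^k)$ be the closure in $L^2(\mu)$ of the functions $\sum_{j\le k}p_j(z)\bar z^j$, where the $p_j$ are polynomials.

\begin{Theorem}\label{T3}
Let $N\ge2$ and $\psi=\bar z$.

(1) There is a measure $\mu$ such that, for $S=M_z$ on $P^2(\mu|1,\dots,\bar z^{N-1})$, the operator $M_z$ on $\cK_{N-2}=P^2(\mu|1,\dots,\bar z^{2N-3})$ is pure and $\sigma_e(S)$ contains a disk.

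(2) There is an irreducible $N$-cyclic subnormal operator $S$ such that $M_z|_{\cK_{N-2}}$ is pure, $\sigma_e(S)=\sigma(S)=clos(\D)$, and $\dim ker(S-\lambda)^*=N-2$ for all $\lambda\in\D$.
\end{Theorem}

Problem 1 of \citet{y19} asks whether purity of $S=M_z$ on $P^2(\mu|1,\bar z)$ forces $\sigma(S)=clos(\sigma(S)\setminus\sigma_e(S))$. By part (1) with $N=2$, it does not.

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4. Yang's results are numbered as in the arXiv versions.

\section{Spectral Pictures for Irreducible Subnormal Operators with $N$ Generators}

We begin with a standard estimate; compare \citet[Lemma 5]{y19}.

\begin{Lemma}\label{below}
Let $B$ be a disk with center $\lambda_0$ and let $F_1,\dots,F_k\in\cH$. Suppose that each $F$ in a dense subset of $\cH$ equals $\sum f_iF_i$ $\mu$-a.e.\ on $B$, where the $f_i$ are analytic on $B$ and $\sup_B|(z-\lambda_0)f_i|\le C\|(z-\lambda_0)F\|$. Then $S-\lambda_0$ is bounded below. In particular, (1-1) implies that $S-\lambda_0$ is Fredholm of index $-N$.
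\end{Lemma}

\begin{proof}
Let $\delta$ be the radius of $B$. The maximum principle gives $\sup_B|f_i|\le C\delta^{-1}\|(z-\lambda_0)F\|$, and off $B$ we have $|F|\le\delta^{-1}|(z-\lambda_0)F|$. This proves the first claim. Under (1-1), the $N$ functionals $\sum r_jF_j\mapsto r_i(\lambda_0)$ are bounded, independent, and zero on $Ran(S-\lambda_0)$. The codimension of this range is at most $N$, hence equals $N$.
\end{proof}

\begin{Lemma}\label{nec}
Conditions (a), (b) and (c) of Theorem \ref{T1} are necessary.
\end{Lemma}

\begin{proof}
Conditions (a) and (b) were noted in Section 1. For $\lambda\in U$, the generators $F_1,\dots,F_N$ form a basis of $\cH$ modulo $Ran(S-\lambda)$. So the map $(c,x)\mapsto\sum c_iF_i+(S-\lambda)x$ from $\C^N\oplus\cH$ to $\cH$ is invertible. Its inverse is continuous in $\lambda$ and sends $\sum r_iF_i$ to a pair with first entry $(r_i(\lambda))_i$. Hence the estimate in (1-1) holds on compact subsets of $U$. If $W\subset L$ is open and $\partial W\subset U$, the estimate extends to $W$ by the maximum principle. Lemma \ref{below} gives $W\subset U$.
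\end{proof}

For the rest of this section we assume (a), (b) and (c). We shall use the following remark. Let $\cH\subset L^2(\mu)$ be invariant for $M_z$ and let $X$ reduce $M_z|_{\cH}$. For $x\in X$ and $y\in\cH\ominus X$, all moments $\int z^p\bar z^qx\bar y\,d\mu$ vanish, so $x\bar y=0$. Therefore $X=\chi_E\cH$ for some Borel set $E$.

The next lemma is essentially due to \citet{ot80} and \citet{m88}.

\begin{Lemma}\label{base}
There is a probability measure $\nu$ on $\partial K$ such that $S_\nu=M_z|_{R^2(K,\nu)}$ is irreducible, $\sigma(S_\nu)=K$, $\sigma_e(S_\nu)=\partial K$, and each point of $Int(K)$ is an analytic bounded point evaluation.
\end{Lemma}

\begin{proof}
Take a sequence $z_1,z_2,\dots$ in the Gleason part of (a) that is dense in $K$. Let $m_i$ be a representing measure on $\partial K$ for $z_i$, chosen to be harmonic measure if $z_i\in Int(K)$. By Harnack's inequality for Gleason parts \citep[Chapter VI]{gamelin}, there is $b_i>0$ such that $u\mapsto u(z_1)-b_iu(z_i)$ is a positive functional on $Re\,R(K)$. Represent it by a positive measure $m_i'$ on $\partial K$. Then $\nu=\sum2^{-i}(m_i'+b_im_i)$ represents $z_1$.

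Evaluation at each $z_i$ is bounded on $R^2(K,\nu)$, so $\sigma(S_\nu)=K$. Harnack's inequality for harmonic measure gives (1-1) at all points of $Int(K)$. If $\chi_E\in R^2(K,\nu)$, multiplicativity of $\nu$ gives $\nu(E)=\nu(E)^2$. So $S_\nu$ is irreducible, hence pure, and $\sigma_e(S_\nu)=\partial K$ by Lemma \ref{below}.
\end{proof}

We first realize (1-3) by a direct sum $T=S_1\oplus\dots\oplus S_N$. The summand $S_1$ is a variant of the operator in \citet[Section 2]{y19}.

By (c), no point of $K_e\cap Int(K)$ has a punctured neighborhood inside $U$. We can therefore choose a set $Z_0=\{w_i\}\subset Int(K)\setminus U$ of distinct points whose set of accumulation points contains $K_e\cap Int(K)$ and lies in $K_e$. (Take $Z_0=\emptyset$ if $K_e=\partial K$.) Let $k_i=(z-w_i)^{-1}\in L^2(\nu)$, and choose $c_i>0$ with $\sum c_i(1+\|k_i\|^2)<\infty$. Put $\tau_1=\nu+\sum c_i\delta_{w_i}$ and
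\[
\cH_1=\Big\{f\in L^2(\tau_1):\ h_f:=f|_{\partial K}-\sum c_if(w_i)k_i\in R^2(K,\nu)\Big\}.\tag{2-1}
\]
The map $f\mapsto(h_f,f|_{Z_0})$ is an isomorphism of $\cH_1$ onto $R^2(K,\nu)\oplus L^2(\tau_1|_{Z_0})$. It turns multiplication by $z$ into
\[
(h,g)\mapsto\Big(zh+\sum c_ig(w_i),\ zg\Big).
\]
This is a triangular rank one perturbation of $S_\nu\oplus diag(w_i)$. So $S_1=M_z|_{\cH_1}$ has spectrum $K$, essential spectrum $K_e$, and index $-1$ on $K\setminus K_e$.

Write $1_1=\chi_{\partial K}\in\cH_1$. For $p\in K\setminus(K_e\cup Z_0)$, the functional
\[
\hat f(p)=h_f(p)+\sum\frac{c_if(w_i)}{p-w_i}
\]
is bounded on $\cH_1$. It satisfies $\widehat{zf}(p)=p\hat f(p)$ and takes the value $1$ at $f=1_1$.

For $2\le j\le N$ let $U_j=\{d\ge j\}$. This set is open and $\partial U_j\subset K_e$. Cover $U_j$ by a sequence of open disks with closures in $U_j$, using different disks for different $j$. Let $\omega_{ji}$ be normalized arc length on the $i$th boundary circle $C_{ji}$, and let $\tau_j=\sum_i\epsilon_{ji}\omega_{ji}$. Here $\epsilon_{ji}=2^{-i}$ for $j<N$, and the summable weights $\epsilon_i=\epsilon_{Ni}>0$ are chosen below. Let $S_j$ be $M_z$ on $\cH_j=R^2(clos(U_j),\tau_j)$, and let $1_j\in\cH_j$ be the constant $1$. If $U_j$ is empty, then $\cH_j=\{0\}$.

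All points of $U_j$ are analytic bounded point evaluations for $\cH_j$. So each $f\in\cH_j$ agrees $\tau_j$-a.e.\ with a function $\hat f$ analytic on $U_j$. The operator $S_j-\lambda$ has index $-1$ on $U_j$ and is invertible off $clos(U_j)$. Consequently $T$ satisfies (1-3).

The top summand uses up the last available generator. Condition (c) lets that generator also supply everything missing from the other summands.

\begin{Lemma}\label{gen}
The weights $\epsilon_i$ can be chosen so that $T$ is generated over $L$ by $N$ vectors.
\end{Lemma}

\begin{proof}
Let $\cH^0$ be the closed span of the $r1_j$ with $r\in Rat(L)$ and $j<N$. Choose countable dense subsets $Z_1$ of $Int(L)\setminus K$, and $Z_j$ of $Int(L)\setminus clos(U_j)$ for those $2\le j<N$ with $U_j\ne\emptyset$, so that $Z_0,Z_1,\dots$ are pairwise disjoint. Their union $Z=\{y_1,y_2,\dots\}$ lies in $L\setminus U$. If $Z$ or $U$ is empty, the corresponding terms below are omitted.

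To $y\in Z_j$, $j\ge1$, attach the vector $(z-y)^{-1}1_j$. To $w_i\in Z_0$ attach the vector of $\cH_1$ that equals $k_i$ on $\partial K$, $1/c_i$ at $w_i$, and $0$ elsewhere. Let $e_i$ be the vector attached to $y_i$, normalized to have norm one. Since $Z_j\cup(\C\setminus L)$ is dense in the set of poles allowed in the $j$th summand, $\cH^0$ and the $e_i$ have closed span $\cH_1\oplus\dots\oplus\cH_{N-1}$. Also $(T-y_i)e_i\in\cH^0$, and hence
\[
r(T)e_i-r(y_i)e_i\in\cH^0,\qquad r\in Rat(L).\tag{2-2}
\]

Consider two kinds of bounded functions on $Y=U\cup Z$. The first are the characteristic functions of the points $y_i$. The second are the members of a countable uniformly dense subset of $Rat(clos(U))$, restricted to $U$ and extended by $0$ on $Z$. List them all as $h_1,h_2,\dots$, each occurring infinitely often.

Let $\Lambda_m$ be the union of $C_{N1}\cup\dots\cup C_{Nm}$ with those components of its complement that lie in $L$. By (c), $\Lambda_m$ is a compact subset of $U$. Every component of the complement of $\Lambda_m\cup\{y_1,\dots,y_m\}$ meets $\C\setminus L$. Runge's theorem therefore gives $r_m\in Rat(L)$ with
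\[
|r_m-h_m|<1/m\quad\text{on }\Lambda_m\cup\{y_1,\dots,y_m\}.
\]
The finite numbers $M_m=1+\sup_Y|r_m-h_m|$ do not depend on the weights. Choose $\epsilon_i>0$ with $\sum\epsilon_i\le1$ and $\sum_{i>m}\epsilon_i\le(mM_m)^{-2}$ for all $m$. Then
\[
\|r_m-h_m\|_{L^2(\tau_N)}+\sum_i\epsilon_i|r_m(y_i)-h_m(y_i)|\le4/m.
\]
Put $g=1_N+\sum\epsilon_ie_i$. By (2-2), modulo $\cH^0$ the vector $r_m(T)g$ lies within $4/m$ of $h_m1_N+\sum\epsilon_ih_m(y_i)e_i$. So the closed subspace generated by $1_1,\dots,1_{N-1},g$ contains $\cH^0$, $\cH_N$, and every $e_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{nec} and \ref{gen}, it remains to find an irreducible subnormal operator similar to $T$. For each $j\ge2$ and each component $V$ of $U_j$, pick a point $p=p_{jV}\in V\setminus Z_0$, all these points being distinct. For $f=(f_1,\dots,f_N)$ put $\ell_p(f)=\hat f_1(p)+\hat f_j(p)$. Choose $t_p>0$ with $\sum t_p(1+\|\ell_p\|^2)<\infty$, and let
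\[
\mu=\sum_j\tau_j+\sum_pt_p\delta_p.
\]
The summands are mutually singular. Let $Jf\in L^2(\mu)$ equal $f_j$ $\tau_j$-a.e.\ and $\ell_p(f)$ at $p$. Then $J$ is bounded and bounded below, and $JT=M_zJ$. Let $S=M_z|_{Ran(J)}$.

Suppose that $\chi_ERan(J)\subset Ran(J)$. Then $\chi_E\cH_j\subset\cH_j$ for all $j$, and
\[
\ell_p(\chi_Ef)=\chi_E(p)\ell_p(f).\tag{2-3}
\]
From $\chi_E1_1\in\cH_1$ we get $\chi_E\in R^2(K,\nu)$. By Lemma \ref{base} we may assume $\nu(E)=0$, after replacing $E$ by its complement if necessary.

If $w_i\in E$, then multiplying the vector attached to $w_i$ by $\chi_E$ and using (2-1) gives $k_i\in R^2(K,\nu)$. This is impossible, since $(z-w_i)k_i=1$ and evaluation at $w_i$ is bounded. So $\tau_1(E)=0$.

Now (2-3) with $f=1_1$ shows that $E$ contains none of the points $p$. With $f=1_j$ it shows that the analytic extension $h$ of $\chi_E1_j$ vanishes at $p_{jV}$. Since $h^2=h$ on a circle in $V$, the function $h$ is constant on $V$, hence zero. Thus $\mu(E)=0$, and $S$ is irreducible.
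\end{proof}

\section{Spectral Picture of Locally Pure Subnormal Operators}

In this section $S$ is pure, and $\mathcal C\nu(\lambda)=\int(z-\lambda)^{-1}d\nu(z)$ is the Cauchy transform, so that $\db\,\mathcal C\nu=-\pi\nu$. Unless a measure is named, ``a.e.'' refers to area. We use one deep result, \citet[Theorem 2]{y18}, which rests on work of Tolsa and of Aleman, Richter and Sundberg.

\begin{YTheorem}
Let $S$ be pure and rationally $N$-cyclic with generators $F_1,\dots,F_N$. Let $G^1,\dots,G^N\perp\cH$ and $\nu_{il}=\langle F_i,G^l\rangle\mu$. Suppose that $\lambda_0\in Int(\sigma(S))$, that $\int|z-\lambda_0|^{-1}d|\nu_{il}|<\infty$ for all $i,l$, and that $[\mathcal C\nu_{il}(\lambda_0)]$ is invertible. Then $\lambda_0$ is an analytic bounded point evaluation.
\end{YTheorem}

\begin{Lemma}\label{easy}
We have $\C\setminus\sigma_{ap}(S)\subset\Omega_n$. If $M_z|_{\cK_n}$ is pure, then $S$ is $n$-pure on every disk.
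\end{Lemma}

\begin{proof}
Suppose that $\|(S-\lambda)F\|\ge c\|F\|$ on $\cH$ with $c>0$, and let $B$ have center $\lambda$ and radius $c/2$. Then $\|F\|\le C\|\chi_{B^c}F\|$ on $\cH$. For any $G\in\chi_B\cK$, the functional $\chi_{B^c}F\mapsto(F,G)$ is thus bounded. So $G+G'\perp\cH$ for some $G'\in\chi_{B^c}\cK$. Applying this to $G,\bar\psi G,\dots,\bar\psi^nG$ gives a chain with $G_0=G$ on $B$. Hence $S$ is $n$-pure on $B$.

If $G\perp\cK_n$, then $(G,\bar\psi G,\dots,\bar\psi^nG)$ is a chain over every disk $B$. If $\langle F,G\rangle=0$ $\mu$-a.e.\ on $B$ for all such $G$, then $\cK_n$ contains the reducing subspace generated by $\chi_BF$. This proves the second claim.
\end{proof}

Fix a disk $B$ on which $S$ is $n$-pure. For a chain over $B$, $0\le j\le n$ and $F\in\cH$, define
\[
u_j(\lambda)F=\sum_{i=0}^j\binom ji(-\psi(\lambda))^{j-i}\,\mathcal C(\langle F,G_i\rangle\mu)(\lambda),\qquad\lambda\in B.
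\]
We call $u_j$ a \emph{section of order $j$}. Sections are local versions of the transforms $\mathcal C^j_\psi$ of \citet{y19}, and Lemma \ref{rank} below develops the determinant argument of that paper.

The map $F\mapsto u_jF$ is bounded from $\cH$ to $L^1(B)$. Since $G_i\perp\cH$, we have $u_j(\lambda)=0$ for $\lambda\notin\sigma(S)$, and
\[
u_j(rF)=r\,u_jF\quad\text{a.e.},\qquad r\in Rat(\sigma(S)).\tag{3-1}
\]
The chain relation gives the following identities of distributions on $B$:
\[
\db(u_jF)=-j\,(\db\psi)\,u_{j-1}F\quad(j\ge1),\qquad\db(u_0F)=-\pi\langle F,G_0\rangle\mu.\tag{3-2}
\]

For $j\ge1$, the contribution of $\mu|_B$ to $u_j(\lambda)F$ is the integral of $\langle F,G_0\rangle$ against the bounded kernel $(\psi(z)-\psi(\lambda))^j/(z-\lambda)$, which we set equal to $0$ at $z=\lambda$. Thus $u_j(\lambda)$ is defined for every $\lambda\in B$. It is a bounded functional on $\cH$ that vanishes on $Ran(S-\lambda)$. By dominated convergence, it is norm continuous at each $\lambda$ that is not an atom of $\mu$.

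\begin{Lemma}\label{descent}
Let $B'\subset B$ be a disk, let $F,F_1,\dots,F_k\in\cH$ with $k\ge0$, and let $f_1,\dots,f_k$ be bounded and analytic on $B'$. If $u_nF=\sum f_i\,u_nF_i$ a.e.\ on $B'$ for every chain, then $F=\sum f_iF_i$ $\mu$-a.e.\ on $B'$.
\end{Lemma}

\begin{proof}
Put $v_j=u_jF-\sum f_i\,u_jF_i$. If $j\ge1$ and $v_j=0$ a.e., then $(\db\psi)v_{j-1}=0$ a.e.\ by (3-2). Now $\db\psi\ne0$ a.e.\ on $\sigma(S)$, and $v_{j-1}=0$ off $\sigma(S)$. So $v_{j-1}=0$ a.e. By induction $v_0=0$, and (3-2) gives $\langle F-\sum f_iF_i,G_0\rangle=0$ $\mu$-a.e.\ on $B'$. Apply $n$-purity to $\chi_{B'}(F-\sum f_iF_i)$.
\end{proof}

\begin{Lemma}\label{rank}
Let $W\subset B\cap\sigma_{ap}(S)$ be open and nonempty. Let $\rho_j$ be the supremum of the $k\ge0$ for which there are $F_1,\dots,F_k\in\cH$ and sections $e_1,\dots,e_k$ of order at least $j$, from arbitrary chains, such that $\det[e_lF_i]\ne0$ on a subset of $W$ of positive area. Then
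\[
\rho_j\ge n+1-j,\qquad0\le j\le n.
\]
\end{Lemma}

\begin{proof}
If $\rho_n=0$, then Lemma \ref{descent} with $k=0$ shows that all $F\in\cH$ vanish on $W$. This contradicts $W\subset\sigma_{ap}(S)$. So $\rho_n\ge1$. Since $\rho_{j-1}\ge\rho_j$, it suffices to rule out $\rho_{j-1}=\rho_j=k<\infty$ for $1\le j\le n$.

Assume this equality. Choose $F_1,\dots,F_k$ and sections $e_1,\dots,e_k$ of order at least $j$ such that $A(\lambda)=[e_l(\lambda)F_i]_{l,i}$ is invertible at a point $\lambda_0\in W$ that is not an atom. On a small disk $B'\subset W$ centered at $\lambda_0$, the $e_l$ are uniformly bounded and $\|A(\lambda_0)^{-1}A(\lambda)-I\|\le1/2$. For $F\in\cH$ define the column vectors
\[
y^F=(e_lF)_l,\qquad f^F=A^{-1}y^F.
\]
On $B'$ we have $|f^F|\le C\|F\|$ and $f^{(z-\lambda_0)F}=(z-\lambda_0)f^F$.

Let $e$ be any section of order at least $j-1$. The determinant with rows $e_1,\dots,e_k,e$ and columns $F_1,\dots,F_k,F$ vanishes a.e.\ on $W$, because $\rho_{j-1}=k$. This means that
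\[
eF=\sum_if_i^F\,eF_i\quad\text{a.e.\ on }B'.\tag{3-3}
\]
By (3-2), $\db e_l$ is a bounded function times a section of order at least $j-1$. So (3-3) yields $\db y^F=(\db A)f^F$, and therefore
\[
\db f^F=A^{-1}\big(\db y^F-(\db A)f^F\big)=0.
\]
The product rule used here follows by mollification: $A$ and $y^F$ are bounded with integrable $\db$ derivatives, and the mollifications of $A$ are uniformly invertible.

By Weyl's lemma, $f^F$ agrees a.e.\ with an analytic function, which we also call $f^F$. Now (3-3) with $e=u_n$ and Lemma \ref{descent} give $F=\sum f_i^FF_i$ $\mu$-a.e.\ on $B'$. By Lemma \ref{below}, $\lambda_0\notin\sigma_{ap}(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Under either hypothesis $\sigma_e(S)=\sigma_{ap}(S)$. For (ii) this holds because $\dim ker(S-\lambda)^*$ is locally constant off $\sigma_{ap}(S)$. We claim that no set $W$ as in Lemma \ref{rank} exists. Suppose that one does.

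Under (ii) we must have $n\ge1$, and $\rho_1\ge n$. So there are $n$ sections of positive order that are independent at a point of $W$ which is not an atom. They remain independent near that point. Thus $\dim ker(S-\lambda)^*\ge n$ on an open subset of $W$, contrary to (ii).

Under (i), let $F_1,\dots,F_N$ be generators with $N$ least, so that $N\le n+1\le\rho_0$. There are sections $e_1,\dots,e_N$ and vectors $F_i'$ with $\det[e_lF_i']\ne0$ on a subset of $W$ of positive area. By $L^1$ continuity we may take $F_i'=\sum_mr_{im}F_m$ with $r_{im}\in Rat(\sigma(S))$. Then (3-1) shows that $\det[e_lF_i]$ is not a.e.\ zero on $W$. Expanding each $e_l$ into Cauchy transforms, we find $G^1,\dots,G^N\perp\cH$ such that $\det[\mathcal C(\langle F_i,G^l\rangle\mu)]\ne0$ on a subset of $W$ of positive area. Yang's Evaluation Theorem applies at almost every point of this subset. By Lemma \ref{below} these points are not in $\sigma_{ap}(S)$, again a contradiction.

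The claim and Lemma \ref{easy} give
\[
\C\setminus\sigma_e(S)\subset\Omega_n\subset clos(\C\setminus\sigma_e(S)).
\]
This proves (1-4) and the inclusion $\subset$ in (1-5).

For the other inclusion let $n\ge1$ and $\lambda\in\sigma(S)\cap B$, and let $B'\subset B$ be a disk centered at $\lambda$. Suppose that $B'$ misses $Int(\sigma(S))$. Then each $u_nF$ vanishes on a dense subset of $B'$, hence at all points of $B'$ that are not atoms. By Lemma \ref{descent}, all $F\in\cH$ vanish on $B'$. So $\lambda\in\sigma(S)\setminus\sigma_{ap}(S)\subset Int(\sigma(S))$, which is absurd. Hence $B'$ meets $Int(\sigma(S))$, and by the claim it meets $\sigma(S)\setminus\sigma_e(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By Lemma \ref{easy}, $\Omega_n=\C$ and we may take $B\supset\sigma(S)$. The first assertion is then (1-5). If $F\in\cH$ is orthogonal to all the given kernels, then every $u_nF$ vanishes off the nowhere dense set $\sigma_e(S)$. By continuity it vanishes a.e., and Lemma \ref{descent} gives $F=0$.
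\end{proof}

\section{Sharpness and Polyanalytic Examples}

Put $a=N-1$. We shall attach to each small atomic measure $\eta$ a system of $a$ curves carrying a measure that cancels $\eta$ on all functions $p(z)\bar z^k$ with $k<2a$. When $\eta$ has finitely many atoms, these curves lie in the zero set of a function of degree $a$ in $\bar z$. Such functions will be the approximate eigenvectors.

Let $\cA$ be the Banach algebra of Laurent series $\sum c_mz^m$ with norm
\[
\sum_{m<0}|c_m|4^{|m|}+\sum_{m\ge0}|c_m|2^m.
\]
Its elements are analytic on $1/4<|z|<2$. Let $\cA_{\le m}$ consist of the series with no powers above $z^m$. We write $\Pi_-$ for the projection of a Laurent series onto its negative powers.

The first lemma is a form of the classical local solvability of the inverse potential problem. For the role of Schwarz functions in polyanalytic approximation, see \citet{cpf}.

\begin{Lemma}\label{schwarz}
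Let $1<r<2$. For $f$ near $0$ in $\cA_{\le-2}$ there are $\Theta(f)\in\cA$ and a function $\varphi_f$ analytic on $|\zeta|<3$ with the following properties. Both are $C^1$ in $f$ over the reals, with the supremum norm for $\varphi_f$. We have $\Theta(0)=r^2/z$ and $\varphi_0(\zeta)=r\zeta$. The series $\Theta(f)-f$ has no powers below $z^{-1}$. Finally, $\Theta(f)(z)=\bar z$ on $\varphi_f(\partial\D)$.
\end{Lemma}

\begin{proof}
Write $\varphi=r\zeta+b$, where $b=\sum_{m\ge2}b_m\zeta^m$ has small norm $\sum|b_m|3^m$. Put $\varphi^\sharp(\zeta)=\overline{\varphi(1/\bar\zeta)}$. Let $\mathcal B$ be the algebra of Laurent series in $\zeta$ with norm $\sum|c_m|3^{-m}$. For small $b$ we have $\|1/\varphi\|_{\mathcal B}<3$, so $f\circ\varphi\in\mathcal B$ depends smoothly on $(f,b)$. Consider the equation
\[
\Pi_-(\kappa/\varphi+f\circ\varphi-\varphi^\sharp)=0\tag{4-1}
\]
for the unknowns $\kappa\in\C$ and $b$. It holds at $f=0$, $\kappa=r^2$, $b=0$. The derivative in $(\kappa,b)$ at that point is
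\[
(\dot\kappa,\dot b)\mapsto\frac{\dot\kappa}{r\zeta}-\sum_{m\ge2}\overline{\dot b_m}\,\zeta^{-m},
\]
a real linear isomorphism onto $\Pi_-\mathcal B$. The implicit function theorem gives $\kappa$ and $\varphi=\varphi_f$ as $C^1$ functions of $f$.

For small $f$ we have $|\varphi(\zeta)|\ge|\zeta|$ on $|\zeta|\le3$, and $\varphi$ is univalent on $|\zeta|\le5/2$. The function $h=\varphi^\sharp-\kappa/\varphi-f\circ\varphi$ is analytic on $1/3<|\zeta|<3$, and by (4-1) it extends analytically to $|\zeta|<3$. The Taylor coefficients of $h\circ\varphi^{-1}$ are
\[
\frac1{2\pi i}\int_{|\zeta|=5/2}h\,\varphi'\,\varphi^{-m-1}\,d\zeta.
\]
They and their derivatives in $f$ are $O((m+1)(2/5)^m)$, uniformly for small $f$. So $\Theta(f)=\kappa/z+f+h\circ\varphi^{-1}$ is a $C^1$ map into $\cA$. On $\partial\D$ we have $\Theta(f)\circ\varphi=\varphi^\sharp=\bar\varphi$.
\end{proof}

Fix $1<r_1<\dots<r_a<R<2$.

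\begin{Lemma}\label{curves}
There is $\epsilon>0$ with the following property. To each positive atomic measure $\eta$ on $|z|\le1/8$ with $\|\eta\|\le\epsilon$ one can assign disjoint smooth Jordan curves $\Gamma_j^\eta=\varphi_j^\eta(\partial\D)$, $1\le j\le a$, lying in $1<|z|<R$ and of uniformly bounded length, such that:

(1) $|\varphi_j^\eta-\varphi_j^{\eta'}|\le C\|\eta-\eta'\|$ on $\partial\D$.

(2) If $\mu$ is the sum of $\eta$ and arc length on the curves, then $M_z$ is pure on $P^2(\mu|1,\dots,\bar z^{2a-1})$.

(3) If $\eta$ has finitely many atoms, there is a function $F=\sum_{k=0}^aq_k(z)\bar z^k\not\equiv0$, with $q_k$ analytic on $|z|<2$, that vanishes on the curves and at the atoms.
\end{Lemma}

\begin{proof}
Let $\Theta_j$ be the map of Lemma \ref{schwarz} for $r=r_j$, and put $x_j=r_j^2$. For $g_j\in\cA$ and small $f_j\in\cA_{\le-2}$ define
\[
s_k=\sum_{j=1}^ag_j\,\Theta_j(f_j)^k,\qquad\Phi(g,f)=(\Pi_-s_k)_{0\le k<2a}\in(\cA_{\le-1})^{2a}.
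\]
At $g_j=z^{2a-1}$, $f_j=0$ we have $\Phi=0$. The $k$th component of the derivative there is
\[
\Pi_-\Big(z^{-k}\sum_j\big(x_j^k\dot g_j+kx_j^{k-1}z^{2a}\dot f_j\big)\Big).
\]
Indeed, the derivative of $\Theta_j(f_j)-f_j$ has no powers below $z^{-1}$ and is multiplied by $z^{2a-k}$, so it does not contribute.

Given $t_k\in\cA_{\le-1}$, solve the confluent Vandermonde system
\[
\sum_j(x_j^k\dot g_j+kx_j^{k-1}\gamma_j)=z^kt_k,\qquad0\le k<2a.
\]
Then $\gamma_j\in\cA_{\le2a-2}$, so $\dot f_j=z^{-2a}\gamma_j\in\cA_{\le-2}$. Hence the derivative has a bounded right inverse, and $\Phi$ has a $C^1$ right inverse near $0$. We apply the latter to
\[
t_k(z)=\int\frac{\bar w^k}{z-w}\,d\eta(w),
\]
which is linear in $\eta$ and satisfies $\|t_k\|_{\cA}\le8\|\eta\|$. We obtain functions $g_j$ and $\theta_j=\Theta_j(f_j)$, and curves $\Gamma_j$ on which $\theta_j=\bar z$. For small $\epsilon$ the curves are $C^1$ close to the circles $|z|=r_j$, and (1) holds. Also $g_j$ and $\theta_i-\theta_j$, $i\ne j$, have no zeros in $1/4<|z|<2$.

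For a polynomial $p$ and $k<2a$, Cauchy's theorem gives
\[
\sum_j\frac1{2\pi i}\int_{\Gamma_j}p\,\bar z^kg_j\,dz=\frac1{2\pi i}\int_{|z|=1}p\,s_k\,dz=\int p\,\bar z^k\,d\eta.
\]
So $P^2(\mu|1,\dots,\bar z^{2a-1})$ is orthogonal to a bounded function that is nonzero $\mu$-a.e. It therefore contains no nonzero space $L^2(\mu|_E)$. This is (2).

Now let $\eta$ have finitely many atoms $\lambda_i$. Since $\Pi_-s_k=t_k$, each $s_k$ with $k<2a$ extends meromorphically to $|z|<2$, with at most simple poles at the $\lambda_i$. As in Gaussian quadrature, form
\[
D(z,w)=\det\begin{bmatrix}s_0(z)&s_1(z)&\cdots&s_a(z)\\ \vdots&&&\vdots\\ s_{a-1}(z)&s_a(z)&\cdots&s_{2a-1}(z)\\ 1&w&\cdots&w^a\end{bmatrix}.
\]
On the annulus, the first $a$ rows lie in the span of the $a$ vectors $(1,\theta_j,\dots,\theta_j^a)$. So $D(z,\theta_j(z))=0$ for each $j$. The coefficient of $w^a$ there is $\prod_jg_j\prod_{i<j}(\theta_i-\theta_j)^2\ne0$. Thus $F(z)=D(z,\bar z)\prod_i(z-\lambda_i)^{a+1}$ satisfies (3).
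\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (1)]
Let $\xi_1,\xi_2,\dots$ be dense in the disk $X=\{|z|\le1/10\}$. We choose $\lambda_i$ and $\alpha_i>0$ recursively. Let $\eta_m=\sum_{i\le m}\alpha_i\delta_{\lambda_i}$, starting from $\eta_0=0$, and let $F_m$ be given by Lemma \ref{curves} (3) for $\eta_m$.

Since $F_m$ is real analytic, its zero set is nowhere dense. Choose $\lambda_{m+1}$ with
\[
|\lambda_{m+1}-\xi_{m+1}|<\frac1{40(m+1)},\qquad F_m(\lambda_{m+1})\ne0,
\]
and normalize so that $F_m(\lambda_{m+1})=1$. Let $L_m$ bound both $|F_m|$ and the Lipschitz constant of $F_m$ on $|z|\le R$. Choose $\alpha_{m+1}\le L_m^{-2}/(m+1)$, subject also to $\alpha_1\le\frac12\min(1,\epsilon)$ and $\alpha_{m+1}\le\alpha_m^2$ for $m\ge1$.

Let $\eta=\sum\alpha_i\delta_{\lambda_i}$ and let $\mu$ be as in Lemma \ref{curves} (2). Since $2a-1=2N-3$, the operator $M_z|_{\cK_{N-2}}$ is pure. Expanding the $q_k$ in Taylor series shows that $F_m\in P^2(\mu|1,\dots,\bar z^{N-1})$.

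We have $\|\eta-\eta_m\|\le2\alpha_{m+1}$, and $F_m$ vanishes on the curves of $\eta_m$. By Lemma \ref{curves} (1), $|F_m|\le CL_m\alpha_{m+1}$ on the curves of $\eta$. The function $(z-\lambda_{m+1})F_m$ vanishes at $\lambda_1,\dots,\lambda_{m+1}$, and the remaining atoms have total mass at most $2\alpha_{m+1}^2$. Since $\|F_m\|^2\ge\alpha_{m+1}$, we get
\[
\|(S-\lambda_{m+1})F_m\|^2\le C'L_m^2\alpha_{m+1}^2\le\frac{C'}{m+1}\|F_m\|^2,
\]
with $C'$ independent of $m$. Every point of $X$ is a cluster point of $(\lambda_m)$. Hence $X\subset\sigma_{ap}(S)=\sigma_e(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (2)]
We use a $\db$-Sobolev space of the kind employed by \citet{p84}. Let
\[
\cH=\{f\in L^2(\D):\ \db^jf\in L^2(\D),\ 1\le j\le a\},
\]
embedded in $\cK=L^2(\D)^{a+1}$ by $f\mapsto(f,\db f,\dots,\db^af)$. Since $\db$ commutes with $z$, the operator $S=M_z|_{\cH}$ is subnormal. The extension is minimal, because the images of $1,\bar z,\dots,\bar z^a$ span $\C^{a+1}$ at each point. Dilation and mollification show that $C^\infty(clos(\D))$ is dense in $\cH$. Test functions with small supports show that $\sigma_{ap}(S)=\sigma(S)=clos(\D)$.

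\emph{Purity.} For $g\in C_c^\infty(\D)$, let $G\in\cK$ have components $\binom aj\overline{\db^{a-j}g}$. Then $\langle f,G\rangle=\db^a(fg)$ for $f\in\cH$, and integration by parts gives $G\perp\cK_{a-1}$. A vector in a reducing subspace inside $\cK_{a-1}$ is pointwise orthogonal to all these $G$. Taking $g$ equal to $1,\bar z,\dots,\bar z^a$ on a subdisk shows that such a vector is zero. So $M_z|_{\cK_{N-2}}$ is pure, and $\sigma_e(S)=clos(\D)$.

\emph{Generators.} Iterating the Cauchy transform shows that $\db^a:\cH\to L^2(\D)$ is onto. By dilation, its kernel is the closure of the functions $\sum_{j<a}p_j\bar z^j$ with $p_j$ polynomials. By \citet{bram}, $M_z$ on $L^2(\D)$ has a cyclic vector, which we write as $\db^ag$ with $g\in\cH$. The invariant subspace generated by $1,\dots,\bar z^{a-1},g$ contains the kernel and has dense image, so it is $\cH$. By Corollary \ref{C2}, or by (1-2) when $N=2$, fewer than $N$ generators cannot suffice.

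\emph{Kernels.} Let $\lambda\in\D$. A bounded functional that vanishes on $Ran(S-\lambda)$ acts on smooth functions as a distribution supported at $\lambda$ and annihilated by $z-\lambda$. It thus has the form $\sum_{j\le J}c_j\db^j\delta_\lambda$. Smooth cutoffs are multipliers of $\cH$, and on test functions the norm of $\cH$ is equivalent to that of $W^{a,2}$. By Plancherel's theorem, such a distribution with $c_J\ne0$ is bounded on $\cH$ exactly when $J\le a-2$. So $\dim ker(S-\lambda)^*=a-1=N-2$.

\emph{Irreducibility.} An orthogonal projection $P$ commuting with $S$ extends to a projection commuting with $M_z$, that is, to a matrix function $[\pi_{ij}]$. Hence
\[
Pf=\sum_{j\le a}\pi_{0j}\db^jf,\qquad\db^a(Pf)=\sum_{j\le a}\pi_{aj}\db^jf.
\]
Taking $f=1,\bar z,\dots,\bar z^a$ shows that $\pi_{0j}\in\cH$. Substitute the first formula into the second, and compare the coefficients of $\db^{2a}f,\dots,\db^{a+1}f$ in turn. This gives $\pi_{0j}=0$ for $j\ge1$. So $P$ is multiplication by a characteristic function whose gradient is in $L^2(\D)$. Such a function is constant.
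\end{proof}

Theorem \ref{T1} does not cover $N=1$. In that case (a), (b) and (c) are not sufficient, because (1-2) must hold as well.

\begin{Problem}
Which pairs $(K,K_e)$ occur as $(\sigma(S),\sigma_e(S))$ for an irreducible rationally cyclic subnormal operator $S$?
\end{Problem}

\end{document}
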